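\documentclass[10pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,esint}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{thm}[lemma]{Theorem}
\theoremstyle{definition}
\newtheorem{remark}[lemma]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\e}{\varepsilon}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\rB}{\mathrm{B}}
\newcommand{\ra}{\mathrm{a}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\DeclareMathOperator{\Div}{div}

\title{\textbf{A Short Proof of Convergence Rates for\\
Elliptic Homogenization in Lipschitz Domains}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short, self-contained proof of Q.~Xu's convergence rates for periodic
elliptic systems with lower order terms and measurable coefficients in a bounded
Lipschitz domain. The rates are $O(\e\ln(1/\e))$ in $L^2$, and $O(\e)$ in
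$L^{2d/(d-1)}$ when the homogenized solution lies in $H^2$, for both Dirichlet
and Neumann conditions. Boundary layers are controlled by comparing the energy of
a solution with that of a translate, and oscillations by the Poincar\'e inequality
on a period cell. The proof uses no nontangential maximal functions, flux
correctors or weighted norms.
\end{abstract}

\section{Introduction and main results}

This paper concerns the error made in replacing a periodic elliptic system by its
homogenized system, when the domain is only Lipschitz and the coefficients are only
measurable. Let $d\ge3$ and $m\ge1$. For $\e>0$, consider the operator
\[
\cL_\e=-\Div\big[A(x/\e)\nabla+V(x/\e)\big]+B(x/\e)\nabla+c(x/\e)+\lambda I
\]
on $\R^m$-valued functions. The coefficients $A=(a_{ij}^{\alpha\beta})$,
$V=(V_i^{\alpha\beta})$, $B=(B_i^{\alpha\beta})$ and $c=(c^{\alpha\beta})$ are real
and measurable. We impose
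\begin{itemize}
\item symmetry and ellipticity:
\begin{equation}\label{a:1}
A=A^*,\qquad \mu|\xi|^2\le A(y)\xi\cdot\xi\le\mu^{-1}|\xi|^2
\quad\text{for }y\in\R^d,\ \xi\in\R^{md};
\end{equation}
\item periodicity:
\begin{equation}\label{a:2}
A,\ V,\ B,\ c\ \text{ are }\mathbb{Z}^d\text{-periodic};
\end{equation}
\item bounds on the lower order terms:
\begin{equation}\label{a:3}
\|V\|_{L^\infty},\ \|B\|_{L^\infty},\ \|c\|_{L^\infty}\le\kappa,
\qquad \lambda\ge\lambda_0.
\end{equation}
\end{itemize}
Here $\lambda_0=\lambda_0(\mu,\kappa,m,d)$ is the threshold for coercivity, see
\eqref{pos}. The homogenized operator is
$\cL_0=-\Div(\widehat A\nabla+\widehat V)+\widehat B\nabla+\widehat c+\lambda I$,
whose constant coefficients are recalled in Section~\ref{s:2}. The conormal
derivatives are $\mathcal B_\e=n\cdot[A(x/\e)\nabla+V(x/\e)]$ and
$\mathcal B_0=n\cdot[\widehat A\nabla+\widehat V]$, where $n$ is the outer unit normal.

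Throughout, $\Omega$ is a bounded Lipschitz domain of diameter $r_0$, and
$0<\e\le r_0/2$. We fix the conjugate exponents
\[
p=\frac{2d}{d-1},\qquad q=\frac{2d}{d+1}.
\]
Constants $C$ depend only on $\mu,\kappa,\lambda,m,d$ and $\Omega$.

\subsection{Main results}

\begin{thm}[Dirichlet condition]\label{thm:D}
Assume \eqref{a:1}--\eqref{a:3}. Given $F\in L^2(\Omega;\R^m)$ and
$g\in H^1(\partial\Omega;\R^m)$, let $u_\e$ and $u_0$ be the weak solutions of
\[
\cL_\e u_\e=\cL_0u_0=F\ \text{ in }\Omega,\qquad u_\e=u_0=g\ \text{ on }\partial\Omega.
\]
Then
\begin{equation}\label{D1}
\|u_\e-u_0\|_{L^2(\Omega)}\le C\e\ln(r_0/\e)
\big\{\|F\|_{L^2(\Omega)}+\|g\|_{H^1(\partial\Omega)}\big\}.
\end{equation}
If in addition $u_0\in H^2(\Omega;\R^m)$, then
\begin{equation}\label{D2}
\|u_\e-u_0\|_{L^p(\Omega)}\le C\e\|u_0\|_{H^2(\Omega)}.
\end{equation}
\end{thm}

\begin{thm}[Neumann condition]\label{thm:N}
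Assume \eqref{a:1}--\eqref{a:3}. Given $F\in L^2(\Omega;\R^m)$ and
$h\in L^2(\partial\Omega;\R^m)$, let $u_\e$ and $u_0$ be the weak solutions of
\[
\cL_\e u_\e=\cL_0u_0=F\ \text{ in }\Omega,\qquad
\mathcal B_\e u_\e=\mathcal B_0u_0=h\ \text{ on }\partial\Omega.
\]
Then
\begin{equation}\label{N1}
\|u_\e-u_0\|_{L^2(\Omega)}\le C\e\ln(r_0/\e)
\big\{\|F\|_{L^2(\Omega)}+\|h\|_{L^2(\partial\Omega)}\big\}.
\end{equation}
If in addition $u_0\in H^2(\Omega;\R^m)$, then \eqref{D2} holds.
\end{thm}

These are Theorems 1.1 and 1.2 of Q.~Xu \cite{Xu}. The condition
$\lambda\ge\lambda_0$ and the dependence of $C$ on $\lambda$ are implicit in those
statements and appear in \cite[Section 2]{Xu}; see also Remark~\ref{re:lambda}.
Earlier, C.~Kenig, F.~Lin and Z.~Shen \cite{KLS} had obtained $L^2$ rates with a
logarithmic loss for H\"older continuous $A$ and no lower order terms. The estimate
\eqref{D2} was first proved by Z.~Shen \cite{Sh1}, for systems of elasticity.

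The proofs in \cite{Sh1,Xu} control $u_0$ near $\partial\Omega$ through nontangential
maximal function estimates for elliptic systems in Lipschitz domains, which come from
the theory of layer potentials \cite{DKV,KS2}. They treat the oscillating terms with
flux correctors. For \eqref{D1} and \eqref{N1}, the argument of \cite{Xu} also needs
weighted estimates for a smoothing operator, and it expands the dual solution inside
every error term. This weighted scheme has been carried over to later work such as
\cite{WX}. We show that all of these tools can be dispensed with. Besides the basic
theory of Sobolev spaces and weak solutions, we quote only the two textbook estimates
\eqref{mikhlin} and \eqref{cacc}.

\subsection{Notation in the paper}
\begin{itemize}
\item $\delta(x)=\operatorname{dist}(x,\R^d\setminus\Omega)$. The co-layer is
$\Sigma_t=\{\delta>t\}$ and the layer is $\Omega_t=\Omega\setminus\Sigma_t$.
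\item $Du=(u,\partial_1u,\dots,\partial_du)$ and $D^2u=D(Du)$. Thus
$\|Du\|_{L^2(\Omega)}=\|u\|_{H^1(\Omega)}$.
\item $Y=(0,1)^d$, and $f^\e(x)=f(x/\e)$ when $f$ is periodic.
\item $Q(z)=z+(-\e/2,\e/2)^d$ is the cell centered at $z\in\R^d$. Its diameter is
$\ell=\sqrt d\,\e$.
\item In the Dirichlet problem, $\cH=H^1_0(\Omega;\R^m)$ and
$\beta=\|g\|_{H^1(\partial\Omega)}$. In the Neumann problem, $\cH=H^1(\Omega;\R^m)$ and
$\beta=\|h\|_{L^2(\partial\Omega)}$. In both, $N_r=\|F\|_{L^r(\Omega)}+\beta$.
\end{itemize}

\subsection{Outline of the proof}

Take data of unit size, and let $w$ be $u_\e-u_0$ minus a first order corrector. Let
$\phi$ solve the adjoint problem with a source $\Phi$ of unit norm in $L^q$. We prove
three facts.
\begin{enumerate}
\item Away from $\partial\Omega$, the integral $\int w\cdot\Phi$ is bounded cell by cell
by $\e|D^2u_0||D\phi|$ (Lemma~\ref{lem:res}).
\item $\|Du_0\|_{L^2(\Omega_s)}\le Cs^{1/2}$, and hence
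$\|D^2u_0\|_{L^2(\Sigma_s)}\le Cs^{-1/2}$ (Lemma~\ref{lem:layer}).
\item $\|D\phi\|_{L^2(\Omega_s)}\le Cs^{1/2}$ for $s\ge\ell$ (Lemma~\ref{lem:rellich}).
This follows from the two preceding lemmas.
\end{enumerate}
The dyadic shell at distance $s$ from the boundary therefore contributes
$C\e s^{-1/2}s^{1/2}=C\e$, and the logarithm counts the shells. If $u_0\in H^2$, the
shell contributes $C\e s^{1/2}$ and the sum is geometric. One computation thus yields
both estimates under both boundary conditions.

\subsection{Source of the ideas}

Comparing a solution with its translates in a Lipschitz domain is G.~Savar\'e's form of
Nirenberg's difference quotient method \cite{Sa}. Layer estimates by transversal
differences are due to Kenig and Shen \cite[Lemmas 3.2 and 3.4]{KS1}; see also
\cite{SZ}. Lemma~\ref{lem:graph} is a constant coefficient version of these results.
From Shen \cite{Sh1} we take the subtraction of a whole-space solution, the derivation
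of a large-scale Rellich estimate from an $H^1$ error bound, and its application to the
dual solution. The monograph \cite{Sh2} gives an account of that approach. The duality
method goes back to G.~Griso \cite{Gr2} and T.~Suslina \cite{Su1,Su2}. Steklov averaging
was used in this context by V.~Zhikov and S.~Pastukhova \cite{ZP}, and our cellwise
estimates are close to Griso's unfolding argument \cite{Gr1}.

The contribution here is the shorter route. Energy comparison supplies all the boundary
regularity that is needed. A single local residual estimate covers terms of every order
and makes weights unnecessary. A truncation of the source replaces the $L^q$--$L^2$
smoothing estimates of \cite{Sh1,Xu}.

Section~\ref{s:2} sets up the equations. The residual estimate is proved in
Section~\ref{s:3} and the estimates for $u_0$ in Section~\ref{s:4}.
Section~\ref{s:5} combines them.

\section{Preliminaries}\label{s:2}

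Collect the coefficients in one matrix, acting on $Du$:
\[
\bA=\begin{pmatrix}c+\lambda I&B\\ V&A\end{pmatrix}.
\]
By Young's inequality there is $\lambda_0(\mu,\kappa,m,d)$ such that, for
$\lambda\ge\lambda_0$,
\begin{equation}\label{pos}
\bA(y)\zeta\cdot\zeta\ge\tfrac{\mu}{2}|\zeta|^2\qquad\text{for all }\zeta\in\R^{m(d+1)}.
\end{equation}
The transpose $\bA^T$ is the matrix of the adjoint operator, which again satisfies
\eqref{a:1}--\eqref{a:3}.

The correctors $\chi_0,\dots,\chi_d$ are the periodic $m\times m$ matrices with entries
in $H^1_{\rm loc}$ and mean zero that solve
\[
\Div(A\nabla\chi_0+V)=0,\qquad \Div\big(A\nabla(\chi_k+y_kI)\big)=0\quad(1\le k\le d).
\]
They exist by the Lax--Milgram theorem. The $m\times m(d+1)$ matrix
$\chi=(\chi_0,\dots,\chi_d)$ satisfies $\|\chi\|_{L^p(Y)}\le C\|\chi\|_{H^1(Y)}\le C$. Put
\[
Z=I+\begin{pmatrix}0\\ \nabla\chi\end{pmatrix},\qquad
\widehat\bA=\begin{pmatrix}\widehat c+\lambda I&\widehat B\\ \widehat V&\widehat A\end{pmatrix}
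=\int_Y\bA Z\,dy,\qquad b=\bA Z-\widehat\bA .
\]
This defines the coefficients of $\cL_0$. If $b_0,\dots,b_d$ are the block rows of $b$, then
\begin{equation}\label{b}
\|b\|_{L^2(Y)}\le C,\qquad\int_Yb\,dy=0,\qquad\sum_{i=1}^d\partial_ib_i=0 .
\end{equation}
The corrector equations give $\widehat\bA\zeta\cdot\zeta'=\int_Y\bA Z\zeta\cdot Z\zeta'$.
Since $\int_YZ=I$, Jensen's inequality shows that $\widehat\bA$ satisfies \eqref{pos}.
The same formula shows that $\widehat A$ is symmetric, with
$\mu|\xi|^2\le\widehat A\xi\cdot\xi\le C|\xi|^2$.

The bilinear forms are
\[
\rB_\e[u,v]=\int_\Omega\bA^\e Du\cdot Dv,\qquad
\rB_0[u,v]=\int_\Omega\widehat\bA Du\cdot Dv .
\]
For $\e\ge0$, the weak solution $u_\e\in H^1(\Omega;\R^m)$ is determined by
\begin{equation}\label{weak}
\rB_\e[u_\e,v]=\int_\Omega F\cdot v+\int_{\partial\Omega}h\cdot v
\qquad\text{for all }v\in\cH .
\end{equation}
In the Dirichlet problem the last term is absent and $u_\e=g$ on $\partial\Omega$. In the
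Neumann problem, the compatibility condition of \cite{Xu} is \eqref{weak} for constant
$v$. By \eqref{pos}, the Lax--Milgram theorem, and the Sobolev and trace inequalities,
the solution exists, is unique, and satisfies
\begin{equation}\label{energy}
\|u_\e\|_{H^1(\Omega)}\le CN_{2d/(d+2)}\le CN_q .
\end{equation}

We need two standard facts about the constant matrix $\widehat A$.
\begin{itemize}
\item For $f\in L^q(\R^d;\R^m)$ there is $\theta$ with
\begin{equation}\label{mikhlin}
-\Div(\widehat A\nabla\theta)+\theta=f\ \text{ in }\R^d,\qquad
\|\theta\|_{W^{2,q}(\R^d)}\le C\|f\|_{L^q(\R^d)} .
\end{equation}
This is Mikhlin's multiplier theorem \cite[Chapter IV]{St}, applied to
$(\widehat a_{ij}\xi_i\xi_j+I)^{-1}$ times monomials of degree at most two.
\item If $u\in H^1(\Omega;\R^m)$ and $-\Div(\widehat A\nabla u)=f\in L^2(\Omega;\R^m)$,
then $u\in H^2_{\rm loc}$. For Lipschitz $\zeta$ with compact support in $\Omega$ and
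$0\le\zeta\le1$,
\begin{equation}\label{cacc}
\|\zeta\nabla^2u\|_{L^2(\Omega)}\le
C\big\{\|f\|_{L^2(\Omega)}+\big\||\nabla\zeta|\nabla u\big\|_{L^2(\Omega)}\big\}.
\end{equation}
This is Caccioppoli's inequality for the equation satisfied by $\partial_ku$; see
\cite[Chapter 4]{GM}.
\end{itemize}

\section{Cell averages and the residual lemma}\label{s:3}

For a function $f$ on $\R^d$, set
\[
Sf(z)=\fint_{Q(z)}f,\qquad Mf(z)=\Big(\fint_{Q(z)}|f|^2\Big)^{1/2}.
\]
Then $|Sf|\le Mf$, and $S$ commutes with derivatives. Since $x\in Q(z)$ exactly when
$z\in Q(x)$, Fubini's theorem gives
\begin{equation}\label{fubini}
\int_{\R^d}\Big(\fint_{Q(x)}H(x,z)\,dz\Big)dx=\int_{\R^d}\Big(\fint_{Q(z)}H(x,z)\,dx\Big)dz .
\end{equation}
In particular, for measurable sets $T$ and $T'$,
\begin{equation}\label{M}
\|Mf\|_{L^2(T)}\le\|f\|_{L^2(T')}\qquad\text{if }Q(z)\subset T'\text{ for all }z\in T.
\end{equation}
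For periodic $f$, the mean of $f^\e$ over any cell is $\int_Yf$. For $f\in H^1(Q(z))$,
the Poincar\'e inequality reads
\begin{equation}\label{poincare}
\Big(\fint_{Q(z)}|f-Sf(z)|^2\Big)^{1/2}\le C\e\,M(\nabla f)(z).
\end{equation}

\begin{lemma}[Residual lemma]\label{lem:res}
Let $t\ge\ell$, and let $G\in H^1(\R^d;\R^{m(d+1)})$ vanish outside $\Sigma_{2t}$. Then
$K=\e\chi^\e S^2G$ belongs to $H^1_0(\Omega;\R^m)$, vanishes on $\Omega_t$, and satisfies
\begin{equation}\label{K}
\|K\|_{L^r(\Omega)}\le C\e\|G\|_{L^r(\Omega)}\qquad(r=2,\,p).
\end{equation}
Moreover, for all $u,v\in H^1(\Omega;\R^m)$,
\begin{equation}\label{res}
\big|\rB_\e[u+K,v]-\rB_0[u,v]\big|\le C\int_{\R^d}M(E)\,M(Dv),
\qquad E=|Du-G|+\e|DG|,
\end{equation}
where $Du$ and $Dv$ are extended by zero outside $\Omega$.
\end{lemma}

\begin{proof}
Write $\bar G=SG$ and $f=S\bar G$. The function $f$ is Lipschitz. Each application of
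$S$ enlarges supports by at most $\ell/2$, so $f$ vanishes outside $\Sigma_t$. Hence
$K=\e\chi^\e f$ lies in $H^1_0$ and vanishes on $\Omega_t$. By Jensen's inequality,
$|K|^r\le\e^r|\chi^\e|^rS(|\bar G|^r)$. Integrating and using \eqref{fubini} gives
\eqref{K}.

By the product rule and the definition of $b$,
\[
\bA^\e D(u+K)-\widehat\bA Du=(\bA^\e-\widehat\bA)(Du-f)+\e\bA^\e(\chi^\e Df)+b^\e f,
\]
where $\chi^\e Df=(\chi^\e f,\chi^\e\partial_1f,\dots,\chi^\e\partial_df)$. Multiply by
$Dv$, integrate over $\Omega$, and call the three resulting terms $I_1,I_2,I_3$. In each
we write $f(x)=\fint_{Q(x)}\bar G(z)\,dz$ and $Df(x)=\fint_{Q(x)}D\bar G(z)\,dz$, apply
\eqref{fubini}, and use the Cauchy--Schwarz inequality on $Q(z)$. Note that
$|D\bar G|\le M(DG)$.

For the first term, \eqref{poincare} applied to $G$ gives
\[
|I_1|\le C\int_{\R^d}\fint_{Q(z)}|Du(x)-\bar G(z)|\,|Dv(x)|\,dx\,dz
\le C\int_{\R^d}\big\{M(Du-G)+\e M(DG)\big\}M(Dv).
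\]
For the second,
\[
|I_2|\le C\e\int_{\R^d}|D\bar G(z)|\fint_{Q(z)}|\chi^\e||Dv|\,dx\,dz
\le C\e\int_{\R^d}M(DG)\,M(Dv).
\]
For the third, the products of components of $f$ and $v$ are compactly supported $H^1$
functions. We may therefore use $\sum_{i\ge1}\partial_ib_i=0$ to move the derivatives
from $v$ to $f$:
\[
I_3=\int_\Omega\Big(b_0^\e f-\sum_{i=1}^db_i^\e\partial_if\Big)\cdot v
=\int_{\R^d}\fint_{Q(z)}\Big(b_0^\e(x)\bar G(z)-\sum_{i=1}^db_i^\e(x)\partial_i\bar G(z)\Big)
\cdot v(x)\,dx\,dz .
\]
Only cells that meet $\Sigma_{2t}$ contribute, and these lie in $\Omega$. Since $b^\e$
has mean zero on $Q(z)$, we may replace $v(x)$ by $v(x)-Sv(z)$. Then \eqref{poincare}
gives $|I_3|\le C\e\int M(DG)M(Dv)$, and \eqref{res} follows.
\end{proof}

\section{Layer and co-layer type estimates}\label{s:4}

We begin with a model problem. Let $\varphi:\R^{d-1}\to\R$ be Lipschitz, and put
\[
U=\{(x',x_d):x_d>\varphi(x')\},\qquad U_t=\{(x',x_d):0<x_d-\varphi(x')<t\}.
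\]
For $W\subset U$ define the symmetric form
\[
\ra_W[u,v]=\int_W\big(\widehat A\nabla u\cdot\nabla v+u\cdot v\big),
\qquad \ra_W[u]=\ra_W[u,u].
\]
The quantity $\ra_W[u]$ is comparable to $\|Du\|_{L^2(W)}^2$. In the next lemma, $C$
also depends on the Lipschitz constant of $\varphi$.

\begin{lemma}[Energy comparison]\label{lem:graph}
Let $u\in H^1(U;\R^m)$ and $t>0$.
\begin{itemize}
\item[\rm(i)] If $\ra_U[u,v]=0$ for all $v\in H^1_0(U)$, and the trace of $u$ is in
$H^1(\partial U)$, then
\[
\|Du\|_{L^2(U_t)}\le Ct^{1/2}\|u\|_{H^1(\partial U)}.
\]
\item[\rm(ii)] If $k\in L^2(\partial U)$ and $\ra_U[u,v]=\int_{\partial U}k\cdot v$ for
all $v\in H^1(U)$, then
\[
\|Du\|_{L^2(U_t)}\le Ct^{1/2}\|k\|_{L^2(\partial U)}.
\]
\end{itemize}
\end{lemma}

\begin{proof}
(i) Shift $u$ upward and fill the gap with its boundary values:
\[
\tilde u(x)=u(x-te_d)\ \text{ in }U\setminus U_t,\qquad
\tilde u(x)=u(x',\varphi(x'))\ \text{ in }U_t .
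\]
The two pieces have the same trace on their common boundary. So $\tilde u\in H^1(U)$ and
$\tilde u-u\in H^1_0(U)$, whence $\ra_U[u,\tilde u-u]=0$. Translation invariance gives
$\ra_{U\setminus U_t}[\tilde u]=\ra_U[u]$. By the symmetry of the form,
\[
\ra_U[\tilde u-u]=\ra_U[\tilde u]-\ra_U[u]=\ra_{U_t}[\tilde u]\le Ct\|u\|_{H^1(\partial U)}^2 .
\]
This bounds both $D(\tilde u-u)$ and $D\tilde u$ in $L^2(U_t)$, and (i) follows.

(ii) Shift $u$ downward, setting $\tilde u(x)=u(x+te_d)$ in $U$. Then
$\ra_U[\tilde u]=\ra_{U\setminus U_t}[u]$. By the symmetry of the form,
\[
\ra_{U_t}[u]=\ra_U[u]-\ra_U[\tilde u]=2\ra_U[u,u-\tilde u]-\ra_U[u-\tilde u]
\le2\int_{\partial U}k\cdot(u-\tilde u).
\]
Integration along vertical segments gives
$\|u-\tilde u\|_{L^2(\partial U)}\le Ct^{1/2}\|\partial_du\|_{L^2(U_t)}$. Hence
$\|Du\|_{L^2(U_t)}^2\le Ct^{1/2}\|k\|_{L^2(\partial U)}\|Du\|_{L^2(U_t)}$, which is (ii).
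\end{proof}

\begin{lemma}\label{lem:layer}
Let $u_0$ solve the homogenized Dirichlet or Neumann problem with $F\in L^2(\Omega;\R^m)$.
Then, for all $t>0$,
\begin{align}
\|Du_0\|_{L^2(\Omega_t)}&\le Ct^{1/2}N_q,\label{layer}\\
\|D^2u_0\|_{L^2(\Sigma_t)}&\le C\big\{t^{-1/2}N_q+\|F\|_{L^2(\Omega)}\big\}.\label{colayer}
\end{align}
\end{lemma}

\begin{proof}
By \eqref{energy}, it suffices to prove \eqref{layer} for small $t$. By a partition of
unity near $\partial\Omega$, it suffices to estimate $D(\eta u_0)$, where $\eta$ is smooth
and compactly supported in a ball in which, after a rotation, $\Omega$ coincides with a
graph domain $U$. Extend $\eta u_0$ by zero to $U$. For small $t$, the set
$\Omega_t\cap\operatorname{supp}\eta$ lies in $U_{Ct}$.

Let $v\in H^1_0(U)$ in the Dirichlet case, and $v\in H^1(U)$ in the Neumann case. The
terms $\eta\widehat A\nabla u_0\cdot\nabla v$ cancel in the difference
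\[
\ra_U[\eta u_0,v]-\rB_0[u_0,\eta v]=\int_U\big(Pu_0\cdot\nabla v+RDu_0\cdot v\big).
\]
Here $P$ and $R$ are smooth matrices supported in $\operatorname{supp}\eta$, formed from
$\eta$, $\nabla\eta$ and $\widehat\bA$. Integrate the term $Pu_0\cdot\nabla v$ by parts
and use \eqref{weak}. This gives
\begin{equation}\label{loc}
\ra_U[\eta u_0,v]=\int_Uf\cdot v+\int_{\partial U}k\cdot v,\qquad
f=\eta F+RDu_0-\Div(Pu_0),\quad k=\eta h+n\cdot Pu_0,
\end{equation}
with no boundary term in the Dirichlet case. By \eqref{energy} and the trace theorem,
$\|f\|_{L^q(U)}$ and $\|k\|_{L^2(\partial U)}$ are at most $CN_q$.

Extend $f$ by zero, and let $\theta$ be given by \eqref{mikhlin}. Since
$W^{1,q}(\R^d)\subset L^p(\R^d)$ and $q<2<p$, we have $\theta\in H^1(\R^d)$. For every
$s\ge0$, integration along vertical lines gives
\[
\int_{\R^{d-1}}|D\theta(x',\varphi(x')+s)|^2\,dx'
\le2\|D\theta\|_{L^p(\R^d)}\|\partial_dD\theta\|_{L^q(\R^d)}\le CN_q^2 .
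\]
Integrating in $s$, we find $\|D\theta\|_{L^2(U_t)}\le Ct^{1/2}N_q$. Taking $s=0$, we find
\[
\|\theta\|_{H^1(\partial U)}+\|n\cdot\widehat A\nabla\theta\|_{L^2(\partial U)}\le CN_q .
\]
These bounds, and Green's formula
$\ra_U[\theta,v]=\int_Uf\cdot v+\int_{\partial U}(n\cdot\widehat A\nabla\theta)\cdot v$,
are justified by approximating $\theta$ in $W^{2,q}(\R^d)$ by test functions.

Subtract Green's formula from \eqref{loc}. In the Dirichlet case, $\eta u_0-\theta$
satisfies the hypothesis of Lemma~\ref{lem:graph}(i), with trace $\eta g-\theta$. In the
Neumann case it satisfies that of Lemma~\ref{lem:graph}(ii), with datum
$k-n\cdot\widehat A\nabla\theta$. Either way
$\|D(\eta u_0-\theta)\|_{L^2(U_t)}\le Ct^{1/2}N_q$, and \eqref{layer} is proved.

For \eqref{colayer} we may assume $t<r_0$, since otherwise $\Sigma_t$ is empty. We have
\[
-\Div(\widehat A\nabla u_0)=F+(\widehat V-\widehat B)\nabla u_0-(\widehat c+\lambda I)u_0,
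\]
and the right side has $L^2$ norm at most $C\{\|F\|_{L^2(\Omega)}+N_q\}$. Apply
\eqref{cacc} with $\zeta=\min\{1,(2\delta/t-1)_+\}$. This function equals $1$ on
$\Sigma_t$ and $|\nabla\zeta|\le2/t$. By \eqref{layer}, the last term of \eqref{cacc} is
at most $Ct^{-1/2}N_q$. The lower order parts of $D^2u_0$ are bounded by \eqref{energy}.
\end{proof}

\section{Dirichlet and Neumann problems}\label{s:5}

From here on the two boundary conditions need not be distinguished. Let $F\in L^2$ and
$t\ge\ell$. Apply Lemma~\ref{lem:res} with
\[
u=u_0,\qquad G=\psi_tDu_0,\qquad\psi_t=\min\{1,(\delta/t-2)_+\},
\]
and set $w=u_\e-u_0-K\in\cH$. By \eqref{weak}, $\rB_\e[u_\e,v]=\rB_0[u_0,v]$ for all
$v\in\cH$. So \eqref{res} becomes
\begin{equation}\label{w}
|\rB_\e[w,v]|\le C\int_{\R^d}M(E)\,M(Dv)\qquad\text{for all }v\in\cH .
\end{equation}
Since $\psi_t=1$ on $\Sigma_{3t}$ and $\e|\nabla\psi_t|\le1$, we have
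\begin{equation}\label{E}
E\le C\big\{\mathbf 1_{\Omega_{3t}}|Du_0|+\e\,\mathbf 1_{\Sigma_{2t}}|D^2u_0|\big\}.
\end{equation}
Take $v=w$ in \eqref{w}, and use \eqref{pos}, \eqref{M}, Lemma~\ref{lem:layer} and
$\e\le t$. This gives
\begin{equation}\label{H1}
\|w\|_{H^1(\Omega)}\le C\|E\|_{L^2(\Omega)}\le C\big\{t^{1/2}N_q+t\|F\|_{L^2(\Omega)}\big\}.
\end{equation}

\begin{lemma}[Large-scale Rellich estimate]\label{lem:rellich}
Let $u_\e$ solve the Dirichlet or Neumann problem with $F\in L^q(\Omega;\R^m)$. Then
\[
\|Du_\e\|_{L^2(\Omega_t)}\le Ct^{1/2}N_q\qquad\text{for all }t\ge\ell .
\]
\end{lemma}

\begin{proof}
Normalize so that $N_q=1$. Put $\Lambda=t^{-(d+1)/2}$, and split $F=F_1+F_2$ with
$F_1=F\mathbf 1_{\{|F|\le\Lambda\}}$. With $r=2d/(d+2)$,
\[
\|F_1\|_{L^2(\Omega)}\le\Lambda^{1-q/2}=t^{-1/2},\qquad
\|F_2\|_{L^r(\Omega)}\le\Lambda^{1-q/r}=t^{1/2}.
\]
By \eqref{energy}, the solution with source $F_2$ and zero boundary data has $H^1$ norm at
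most $Ct^{1/2}$. We may therefore replace $F$ by $F_1$. Then \eqref{H1} gives
$\|w\|_{H^1(\Omega)}\le Ct^{1/2}$. On $\Omega_t$ the function $K$ vanishes, so
$u_\e=u_0+w$ there. The claim now follows from \eqref{layer}.
\end{proof}

\begin{proof}[\textbf{Proof of Theorems \ref{thm:D} and \ref{thm:N}}]
Define $w$, $K$ and $E$ as above with $t=\ell$. Let $\|\Phi\|_{L^q(\Omega)}=1$, and let
$\phi\in\cH$ solve
\[
\rB_\e[v,\phi]=\int_\Omega\Phi\cdot v\qquad\text{for all }v\in\cH .
\]
Lemma~\ref{lem:rellich}, applied to the operator with matrix $\bA^T$ and zero boundary
data, gives $\|D\phi\|_{L^2(\Omega_s)}\le Cs^{1/2}$ for all $s\ge\ell$.

Let $\mathcal D$ be the set of numbers $s=2^j\ell$ with $j\ge2$ and $s<r_0$. Then $\R^d$
is the union of $\{\delta\le8\ell\}$ and the shells $\{2s<\delta\le4s\}$,
$s\in\mathcal D$. A cell centered in the first set meets $\Omega$ only within
$\Omega_{9\ell}$. A cell centered in the shell with index $s$ lies in
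$\Sigma_s\cap\Omega_{5s}$, where $E\le C\e|D^2u_0|$ by \eqref{E}. Use \eqref{w} with
$v=\phi$, and apply the Cauchy--Schwarz inequality and \eqref{M} on each of these sets:
\[
\Big|\int_\Omega w\cdot\Phi\Big|
\le C\|E\|_{L^2(\Omega)}\|D\phi\|_{L^2(\Omega_{9\ell})}
+C\e\sum_{s\in\mathcal D}\|D^2u_0\|_{L^2(\Sigma_s)}\|D\phi\|_{L^2(\Omega_{5s})} .
\]
By \eqref{H1}, $\|E\|_{L^2(\Omega)}\le C\e^{1/2}N_2$. Taking the supremum over $\Phi$, we
obtain
\begin{equation}\label{main}
\|w\|_{L^p(\Omega)}\le C\e\Big\{N_2+\sum_{s\in\mathcal D}s^{1/2}\|D^2u_0\|_{L^2(\Sigma_s)}\Big\}.
\end{equation}

By \eqref{colayer}, each term of the sum is at most $CN_2$, and there are at most
$\log_2(r_0/\e)$ terms. By \eqref{K} and \eqref{energy},
$\|K\|_{L^2(\Omega)}\le C\e N_2$. Since $u_\e-u_0=w+K$ and $p>2$, this proves \eqref{D1}
and \eqref{N1}.

Now let $u_0\in H^2(\Omega;\R^m)$. The equation and the trace theorem give
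$N_2\le C\|u_0\|_{H^2(\Omega)}$. The sum in \eqref{main} is at most
\[
C\|u_0\|_{H^2(\Omega)}\sum_{s\in\mathcal D}s^{1/2}\le C\|u_0\|_{H^2(\Omega)}.
\]
Finally, \eqref{K} and the Sobolev inequality give
$\|K\|_{L^p(\Omega)}\le C\e\|Du_0\|_{L^p(\Omega)}\le C\e\|u_0\|_{H^2(\Omega)}$. This
proves \eqref{D2} for both boundary conditions.
\end{proof}

\begin{remark}
The same proof gives \eqref{D1} and \eqref{N1} with $L^p$ in place of $L^2$ on the left.
In view of \eqref{main}, only $K$ needs a further estimate. The Sobolev inequality for
$|G|^2$ gives $\|G\|_{L^p}^2\le C\int|G||\nabla G|$. On each shell $\{s<\delta\le2s\}$
with $s=2^j\ell<r_0$ and $j\ge1$, Lemma~\ref{lem:layer} bounds the $L^2$ norms of $G$ and
$\nabla G$ by $Cs^{1/2}N_2$ and $Cs^{-1/2}N_2$. Hence
$\|K\|_{L^p(\Omega)}\le C\e[\ln(r_0/\e)]^{1/2}N_2$.
\end{remark}

\begin{remark}\label{re:lambda}
The condition $\lambda\ge\lambda_0$ was used only to make $\rB_\e$, its adjoint and their
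homogenized forms coercive on $\cH$. So the proof also covers, for example, the Dirichlet
problem for $-\Div A(x/\e)\nabla$ with $\lambda=0$.

The constant in \eqref{D1} must depend on $\lambda$. Take $m=1$, $\Omega=(0,1)^d$,
$A=a(y_1)I$ with $a$ nonconstant, $V=B=c=0$, $F=0$, $g=1$ and $\lambda=\e^{-2}$. Let $W$
be the decaying solution of $(aW')'=W$ on $(0,\infty)$ with $W(0)=1$. The function
$u_\e-W(x_1/\e)$ solves the homogeneous equation, vanishes on the face $x_1=0$, and is
bounded by the maximum principle. By Caccioppoli's inequality, its $L^2$ norm on a fixed
half ball centered on that face is $O(\e)$. The same holds for $u_0-W_0(x_1/\e)$, where
$W_0(y)=\exp(-y/\sqrt{\widehat a_{11}})$. Since $a$ is nonconstant, $W\ne W_0$. Thus
$\|u_\e-u_0\|_{L^2(\Omega)}$ is at least of order $\e^{1/2}$.
\end{remark}

\end{document}
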